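# Isomorphisms of 0-Hecke modules beyond weak Bruhat intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Yang and Yu proved that two weak Bruhat interval modules of a 0-Hecke algebra are isomorphic exactly when the intervals differ by a descent-preserving translation. We extend this classification to all order-convex sets with a least element, and to all those with a greatest element, in every Coxeter group. In type A we extend it to all dual plactic classes and to almost all posets on $\{1,\dots,n\}$. The interval theorem covers only a fraction $2^{-n^2/4+o(n^2)}$ of these posets. We also show that the classification does not extend to all posets for any $n\ge 6$.

## 1. Introduction

### Setting

Let $(W,S)$ be a Coxeter system with length function $\ell$, Bruhat order $\le$ and left weak order $\le_L$. Put $\operatorname{Des}(x)=\{s\in S: sx<x\}$. Let $k$ be any field. The subsets $X,Y\subseteq W$ below are finite and nonempty.

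Let $M_X$ be the vector space $kX$ with the operators

$$
\pi_s x=\begin{cases}x& sx<x,\\ sx& sx>x,\ sx\in X,\\ 0& sx>x,\ sx\notin X.\end{cases}
$$

A *homomorphism* is a linear map commuting with all $\pi_s$.

The set $X$ is *order-convex* if $x\le_L y\le_L z$ and $x,z\in X$ imply $y\in X$. In that case $M_X$ is a subquotient of the regular module of the 0-Hecke algebra $H_W(0)$. It is also an $H_W(0)$-module for every ascent-compatible set $X$ [DS]. For $X=[u,v]_L$ it is the weak Bruhat interval module $B(u,v)$, introduced in type A in [JKLO].

Write $X\simeq Y$ if there is $c\in W$ such that

$$Y=Xc\quad\text{and}\quad \operatorname{Des}(xc)=\operatorname{Des}(x)\ \text{ for all }x\in X.$$

Then $x\mapsto xc$ is an isomorphism $M_X\to M_Y$. The question is when the converse holds.

We write $\sigma\in\mathfrak S_n$ as the word $\sigma^{-1}(1)\cdots\sigma^{-1}(n)$. Left multiplication by $s_i$ then swaps positions $i$ and $i+1$, right multiplication relabels the letters, and $\operatorname{Des}$ is the usual descent set of the word.

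For a poset $P$ on $[n]=\{1,\dots,n\}$, the set $\mathcal L(P)$ of linear extensions is order-convex. The module $M_P:=M_{\mathcal L(P)}$ is the poset module of Duchamp, Hivert and Thibon [DHT], in the conventions of [KLO1]. Write $P\simeq Q$ for $\mathcal L(P)\simeq\mathcal L(Q)$. Two elements are adjacent in some linear extension exactly when they are incomparable or form a covering pair. Hence:

> $P\simeq Q$ if and only if some poset isomorphism $P\to Q$ preserves the integer order on every incomparable pair and every covering pair.

### Known results

- Liao, Yang and Yu [LYY, Theorem 4.11] proved, over $\mathbb C$, that $M_X\cong M_Y\iff X\simeq Y$ when **both $X$ and $Y$ are intervals**. This settled a conjecture of Kim, Lee and Oh [KLO1].
- In type A the intervals are the sets $\mathcal L(P)$ with $P$ regular [BW]. Choi, Nam and Oh [CNO] described $\simeq$ on regular posets by label changes. They record the classification of the modules $M_P$ for arbitrary posets as an open problem.
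- Kim, Lee and Oh [KLO2] recently decided when the modules of two dual plactic classes of the same shape are isomorphic, **provided that one of the classes is an interval**.

### New results

**Theorem A.** *Let $X,Y$ be order-convex subsets of any Coxeter group.*

1. *If both have a least element, or both have a greatest element, for $\le_L$, then $M_X\cong M_Y$ if and only if $X\simeq Y$.*
2. *If $1\in X$, then $M_X\cong M_Y$ if and only if $X=Y$.*

Part 1 contains the theorem of [LYY]. It also classifies the whole family of modules in [DS, Theorem 3.3]. Part 2 shows that if $P$ is naturally labelled ($i<_Pj$ implies $i<j$) and $Q$ is any poset on $[n]$, then $M_P\cong M_Q$ forces $P=Q$.

For sets with no least or greatest element we use a different method. Define the downward operators on $kX$ by

$$
\rho_s x=\begin{cases}x& sx>x,\\ sx& sx<x,\ sx\in X,\\ 0& sx<x,\ sx\notin X.\end{cases}
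$$

For a finite sequence $\mathbf w$ of generators, let $\pi_{\mathbf w}$ and $\rho_{\mathbf w}$ be the corresponding products. The *type* of $x\in X$ is $\tau_X(x)=(D_X(x),U_X(x))$, where

$$D_X(x)=\{\mathbf w: x\in\pi_{\mathbf w}(kX)\},\qquad U_X(x)=\{\mathbf w: x\in\rho_{\mathbf w}(kX)\}.$$

Order types by $(D,U)\preceq(D',U')$ if $D\subseteq D'$ and $U\supseteq U'$.

An *edge* of $X$ is a pair $x<sx$ in $X$ with $s\in S$. Call it *rigid* if $\tau_X(x)\not\preceq\tau_X(sx)$. The *rigid components* of $X$ are the connected components of the graph on $X$ formed by the rigid edges.

**Theorem B.** *Let $X,Y_1,\dots,Y_r\subseteq W$ be arbitrary, and suppose that $M_X$ is a direct summand of $\bigoplus_j M_{Y_j}$. Then every rigid component $C$ of $X$ satisfies $C\simeq C'$ for a subset $C'$ of some $Y_j$.*

*Consequently, if $\Gamma\subseteq\mathfrak S_n$ is any dual plactic class and $Y\subseteq\mathfrak S_n$ is arbitrary, then $M_\Gamma\cong M_Y$ if and only if $\Gamma\simeq Y$.*

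The second statement classifies the dual plactic class modules without the interval hypothesis of [KLO2]. Our main application of Theorem B is to poset modules.

**Theorem C.** *There is a family $\mathcal T_n$ of posets on $[n]$, containing a fraction $1-o(1)$ of all posets on $[n]$, with the following properties.*

1. *For $P\in\mathcal T_n$ and **every** poset $Q$ on $[n]$, we have $M_P\cong M_Q$ if and only if $P\simeq Q$.*
2. *For $P_i,Q_j\in\mathcal T_n$, we have $\bigoplus_{i=1}^r M_{P_i}\cong\bigoplus_{j=1}^{r'}M_{Q_j}$ if and only if $r=r'$ and, after reordering, $P_i\simeq Q_i$ for all $i$.*

The family $\mathcal T_n$ is defined combinatorially in Section 5. For comparison, there are $2^{n^2/4+o(n^2)}$ posets on $[n]$ [KR], and at most $(n!)^2$ of them correspond to intervals.

In Theorem C, "almost all" cannot be replaced by "all".

**Theorem D.** *For every $n\ge6$ there are $2^{\lfloor n/6\rfloor}$ posets on $[n]$ that are pairwise non-isomorphic, even as unlabelled posets, and whose modules are all isomorphic. For $n=6$ they can be chosen so that each set of linear extensions has exactly two $\le_L$-minimal elements.*

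Thus Theorem A(1) also fails as soon as two minimal elements are allowed. We do not classify the modules of the posets that remain outside Theorems A and C.

## 2. Supports of homomorphisms

For a homomorphism $g:M_X\to M_Y$, let $g_{y,x}$ be the coefficient of $y$ in $g(x)$. Set $g_{y,x}=0$ if $x\notin X$ or $y\notin Y$.

Let $\epsilon$ be the diagonal operator $x\mapsto(-1)^{\ell(x)}x$, and let $\mathsf T$ denote transposition in the given bases. The definitions give

$$\rho_s=\epsilon(1-\pi_s^{\mathsf T})\epsilon .$$

Therefore $g^\vee:=\epsilon g^{\mathsf T}\epsilon:kY\to kX$ commutes with all $\rho_s$, and $g^\vee_{x,y}=\pm g_{y,x}$.

**Lemma 1.** *Let $g:M_X\to M_Y$ be a homomorphism.*

1. *If $g_{y,x}\ne0$, then $\tau_X(x)\preceq\tau_Y(y)$. In particular, $\operatorname{Des}(x)\subseteq\operatorname{Des}(y)$.*
2. *If $x<sx$, $y<sy$, $x\in X$ and $sy\in Y$, then $g_{sy,sx}=g_{y,x}+g_{sy,x}$.*

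The statement about descents is [LYY, Lemma 4.1] in the case of intervals.

*Proof.* (1) Each $\pi_{\mathbf w}$ sends a basis vector to a basis vector or to zero, so its image is spanned by basis vectors. If $x\in\pi_{\mathbf w}(kX)$, then $g(x)\in\pi_{\mathbf w}(kY)$, and hence $y\in\pi_{\mathbf w}(kY)$. Thus $D_X(x)\subseteq D_Y(y)$. The same argument for $g^\vee$ gives $U_Y(y)\subseteq U_X(x)$. Finally, the one-term sequence $s$ belongs to $D_X(x)$ exactly when $s\in\operatorname{Des}(x)$.

(2) Compare the coefficients of $sy$ in $g(\pi_sx)=\pi_sg(x)$. ∎

## 3. Proof of Theorem A

The idea of combining induction on length with Bruhat triangularity comes from [LYY]. The argument below uses only one extreme element of each set.

Put $s*x=\max(x,sx)$, and define $\mathbf w*x$ by iteration. Then $\pi_{\mathbf w}x\in\{0,\mathbf w*x\}$, and

$$x\le \mathbf w*x,\qquad x\le y\ \Longrightarrow\ \mathbf w*x\le\mathbf w*y. \tag{1}$$

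The second statement follows from the lifting property [BB, Proposition 2.2.7]. That property says that if $a\le b$, $a<sa$ and $sb<b$, then $sa\le b$ and $a\le sb$.

**Least elements.** Let $X$ and $Y$ have least elements $u$ and $u'$. Let $g:M_X\to M_Y$ be an isomorphism with inverse $h$. Put

$$A_p=\{w:\ell(w)=p,\ wu\in X\},\qquad A'_p=\{w:\ell(w)=p,\ wu'\in Y\}.$$

If $w\in A_p$, then $\ell(wu)=\ell(u)+p$. If $\mathbf w=s_p\cdots s_1$ is a reduced expression of $w$, order-convexity gives $s_i\cdots s_1\in A_i$ for all $i$, and $wu=\pi_{\mathbf w}u$. The same holds for $Y$.

We prove by induction on $p\ge0$ that

$$A_p=A'_p\quad\text{and}\quad \operatorname{Des}(wu)=\operatorname{Des}(wu')\ \text{ for all }w\in A_p. \tag{2}$$

Assume (2) for all smaller indices. Take $w\in A_p$ and $\mathbf w$ as above. For $i<p$, the generator $s_{i+1}$ is not a descent of $s_i\cdots s_1u$. By induction it is not a descent of $s_i\cdots s_1u'$ either. So $\mathbf w*u'=wu'$, and this element has length $\ell(u')+p$.

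Every element of $Y$ is $\ge u'$, and $g(wu)=\pi_{\mathbf w}g(u)$. Hence (1) gives, for $w\in A_p$,

$$\ell(wu')=\ell(u')+p,\qquad g_{y,wu}\neq0\ \Longrightarrow\ y\ge wu'. \tag{3}$$

Symmetrically, for $w'\in A'_p$,

$$\ell(w'u)=\ell(u)+p,\qquad h_{z,w'u'}\neq0\ \Longrightarrow\ z\ge w'u. \tag{4}$$

Now fix $w\in A_p$ and put $x=wu$. Since $hg(x)=x$, there is $y\in Y$ with $g_{y,x}\ne0$ and $h_{x,y}\ne0$. By (3), $\ell(y)\ge\ell(u')+p$. So $y=\pi_{\mathbf a}(w'u')$ for some $w'\in A'_p$ and some sequence $\mathbf a$.

Then $h(y)=\pi_{\mathbf a}h(w'u')$, so $x=\mathbf a*z$ for some $z$ with $h_{z,w'u'}\ne0$. By (1) and (4),

$$w'u\le z\le x,\qquad \ell(w'u)=\ell(x).$$

Thus $w'u=z=x$. This shows that $w=w'\in A'_p$ and $h_{wu,wu'}\ne0$. Lemma 1 now gives $\operatorname{Des}(wu')\subseteq\operatorname{Des}(wu)$.

Exchanging $X$ and $Y$ gives the opposite inclusions and proves (2). Therefore $X\simeq Y$, with $c=u^{-1}u'$.

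**Greatest elements.** The maps $g^\vee$ and $h^\vee$ are mutually inverse and commute with the $\rho_s$. Repeat the argument for these maps, with both orders reversed and with the following replacements:

- $\pi_s$ by $\rho_s$, and descents by ascents;
- $s*x$ by $\min(x,sx)$;
- $\ell(x)-\ell(u)$ by $\ell(v)-\ell(x)$, where $v$ is the greatest element.

The analogue of (1) is the other half of the lifting property.

**Part 2.** Suppose that $1\in X$, and let $h:M_Y\to M_X$ be an isomorphism. Some $y\in Y$ has $h_{1,y}\neq0$. By Lemma 1, $\operatorname{Des}(y)=\emptyset$, so $y=1$. Both sets therefore have least element $1$, and (2) gives $X=Y$. ∎

## 4. Proof of Theorem B

Fix homomorphisms $g:M_X\to M_Y$ and $h:M_Y\to M_X$. Call a pair $(x,y)$ *linked* if $g_{y,x}\ne0$ and $h_{x,y}\ne0$. By Lemma 1, linked elements have the same type, and so the same descent set. We drop the subscripts on $\tau$.

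**Lemma 2.** *Let $x<sx$ be a rigid edge of $X$, and let $y<sy$ in $W$. Then $(x,y)$ is linked if and only if $(sx,sy)$ is linked.*

*Proof.* Suppose that $(x,y)$ is linked. Then $\tau(y)=\tau(x)\not\preceq\tau(sx)$, so $h_{sx,y}=0$. Lemma 1(2) for $h$ gives

$$h_{sx,sy}=h_{x,y}\ne0.$$

Hence $sy\in Y$ and $\tau(sy)\preceq\tau(sx)$. It follows that $g_{sy,x}=0$, since otherwise $\tau(x)\preceq\tau(sy)\preceq\tau(sx)$. Lemma 1(2) for $g$ gives $g_{sy,sx}=g_{y,x}\neq0$.

Conversely, suppose that $(sx,sy)$ is linked. Then $\tau(x)\not\preceq\tau(sx)=\tau(sy)$, so $g_{sy,x}=0$. Lemma 1(2) for $g$ gives

$$g_{y,x}=g_{sy,sx}\ne0.$$

Hence $y\in Y$ and $\tau(x)\preceq\tau(y)$. It follows that $h_{sx,y}=0$, since otherwise $\tau(x)\preceq\tau(y)\preceq\tau(sx)$. Lemma 1(2) for $h$ gives $h_{x,y}=h_{sx,sy}\ne0$. ∎

*Proof of Theorem B.* There are homomorphisms $g^j:M_X\to M_{Y_j}$ and $h^j:M_{Y_j}\to M_X$ with $\sum_jh^jg^j=\mathrm{id}$. Fix $x_0\in C$. Then

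$$\sum_j\sum_{y\in Y_j}h^j_{x_0,y}\,g^j_{y,x_0}=1 .$$

So, for some $j$, there is a pair $(x_0,y_0)$ linked with respect to $g^j$ and $h^j$. Put $c=x_0^{-1}y_0$.

Linked elements have equal descent sets, so Lemma 2 applies successively along every path of rigid edges starting at $x_0$. Thus $(x,xc)$ is linked for every $x\in C$. This gives $Cc\subseteq Y_j$ and $C\simeq Cc$.

For the second statement, note that an edge $x<sx$ with $\operatorname{Des}(x)\not\subseteq\operatorname{Des}(sx)$ is always rigid. This applies to the Knuth moves on three consecutive letters,

$$b\,a\,c\to b\,c\,a,\qquad a\,c\,b\to c\,a\,b\qquad(a<b<c).$$

In our convention for words, a dual plactic class $\Gamma$ is an equivalence class under these moves. So $\Gamma$ is a single rigid component. If $M_\Gamma\cong M_Y$, then $\Gamma\simeq C'$ for some $C'\subseteq Y$, and $C'=Y$ by dimension. ∎

## 5. Proof of Theorem C

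Call a poset $P$ on $[n]$ *taut* if $\mathcal L(P)$ has a rigid component $C$ such that:

- every incomparable pair occurs in both relative orders among the words of $C$;
- every covering pair is adjacent in some word of $C$.

Let $\mathcal T_n$ be the set of taut posets on $[n]$. In this section $<$ compares letters as integers, and $<_P$ is the order of $P$.

### 5.1. Taut posets are determined by their modules

**Proposition 3.** *Let $P$ be taut. Suppose that $M_P$ is a direct summand of $\bigoplus_jM_{Q_j}$, where $|\mathcal L(Q_j)|\le|\mathcal L(P)|$ for all $j$. Then $P\simeq Q_j$ for some $j$.*

*Proof.* By Theorem B, there are $Q=Q_j$ and a relabelling $\phi$ of the letters that maps $C$ into $\mathcal L(Q)$ and preserves the descent sets of the words of $C$.

If $\phi(a)<_Q\phi(b)$, then $a$ precedes $b$ in every word of $C$. By tautness, $a<_Pb$. Hence $\phi(\mathcal L(P))\subseteq\mathcal L(Q)$. By cardinality these sets are equal, so $\phi:P\to Q$ is a poset isomorphism.

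The map $\phi$ preserves the integer order of any two letters that are adjacent in a word of $C$. This includes all covering pairs. It also includes all incomparable pairs, since such a pair is swapped along some edge of the connected set $C$. Thus $P\simeq Q$. ∎

Theorem C(1) is the case of one summand. For Theorem C(2), assume by symmetry that $M_{P_1}$ has the largest dimension among all the $M_{P_i}$ and $M_{Q_j}$. Proposition 3 gives $P_1\simeq Q_j$ for some $j$. Cancel these two summands by the Krull–Schmidt theorem and use induction.

It remains to prove that almost all posets are taut.

### 5.2. A test for rigidity

We use two symmetries. *Reversal* reverses all words and replaces $P$ by its dual. *Complementation* replaces each letter $a$ by $n+1-a$. Each symmetry reverses the direction of every edge and exchanges the operators $\pi$ and $\rho$, up to reindexing the generators. Each therefore exchanges $D$ and $U$, and carries rigid edges to rigid edges.

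A *factor* of a word is a block of letters in consecutive positions.

**Lemma 4.** *Let $x\in\mathcal L(P)$ contain a factor $p\,q\,\gamma\,d$, where $p,q,d$ are letters and $\gamma$ is a possibly empty word. Assume that $p<q$, that $p$ and $q$ are incomparable in $P$, and that the letters of $q\gamma d$ form an antichain. The edge swapping $p$ and $q$ is rigid in each of these cases:*

*(a) $p<d<q$;*

*(b) exactly one letter $e$ of $pq\gamma$ is smaller than $d$, and $p<_Pe$.*

*Proof.* Let $x'$ be $x$ with $p$ and $q$ swapped. We find a sequence $\mathbf w\in D(x)\setminus D(x')$.

Call the positions occupied by $q\gamma d$ the *window*, and number them $1,\dots,r$. Let $\gamma_-$ and $\gamma_+$ be the subwords of $q\gamma$ formed by the letters smaller and larger than $d$, respectively. Put $m=|\gamma_-|$. Let $z$ be $x$ with its window replaced by $\gamma_-\,d\,\gamma_+$. Every rearrangement of the window of $x$ lies in $\mathcal L(P)$.

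Starting from $z$, first apply the operators $\pi$ at the window positions

$$(m+1,m+2),\ (m+2,m+3),\ \dots,\ (r-1,r),$$

in this order. The window becomes $\gamma_-\gamma_+d$. Next apply operators within the first $r-1$ positions, moving letters of $\gamma_+$ to the left past letters of $\gamma_-$, until the window is $q\gamma d$. This defines $\mathbf w$ with $\pi_{\mathbf w}z=x$.

Suppose that $x'=\pi_{\mathbf w}z'$ for some $z'\in\mathcal L(P)$. The window of $z'$ is a rearrangement of $p\gamma d$. The first stage of $\mathbf w$ moves the smallest letter in positions $m+1,\dots,r$ to position $r$. The second stage leaves position $r$ unchanged. So this smallest letter is $d$, and all letters of $p\gamma$ smaller than $d$ lie in the first $m$ window positions of $z'$.

In case (a) there are $m+1$ such letters, a contradiction. In case (b) the letter $e$ lies in $\gamma$, and $m=1$. So $e$ is first in the window of $z'$ and precedes $p$, contradicting $p<_Pe$. ∎

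### 5.3. The structure of almost all posets

A *layering* of $P$ is an ordered partition $[n]=V_1\sqcup V_2\sqcup V_3$ into antichains of size at least $n/5$ such that:

- every relation goes from a layer of smaller index to one of larger index;
- every element of $V_1$ is below every element of $V_3$.

We use the following form of the Kleitman–Rothschild theorem ([KR]; see also [BPS]).

> *A fraction $1-o(1)$ of all posets on $[n]$ have a layering.*

In fact, the layer sizes are asymptotic to $n/4$, $n/2$ and $n/4$.

Divide $[n]$ into five consecutive integer intervals $T_1<\dots<T_5$ whose sizes differ by at most one. List each layer in increasing integer order. The *parity* of a letter is the parity of its position in this list. For $G\subseteq[n]$ and $b\notin G$, the *trace of $b$ on $G$* is the set of elements of $G$ comparable with $b$ in $P$.

Call a layering *generic* if it has the following two extension properties.

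- **(G1)** Let $V,V'$ be consecutive layers, in either order. Let $A\subseteq G\subseteq V$ with $|G|\le20$, and let $1\le j\le5$. Then $T_j\cap V'$ contains at least 11 letters of each parity whose trace on $G$ is $A$.
- **(G2)** For all $a\in V_1$ and $c\in V_3$ there is $b\in V_2$ with $a<_Pb<_Pc$.

**Lemma 5.** *A fraction $1-o(1)$ of all posets on $[n]$ have a generic layering.*

*Proof.* Fix the three layer sizes, and choose a pair (poset, layering) with these sizes uniformly at random. The partition is then uniform. Given the partition, the pairs from consecutive layers are comparable independently, each with probability $1/2$.

Each $|T_j\cap V_i|$ is hypergeometric, with mean at least $n/25-1$ and variance $O(n)$. By Chebyshev's inequality, with probability $1-o(1)$ all fifteen of these sets have at least $n/30$ elements. Each then has at least $n/60-1$ letters of each parity.

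Fix such a partition. For given data in (G1), each candidate letter has the required trace independently, with probability at least $2^{-20}$. The failure probability is therefore $\exp(-\Omega(n))$, and there are $O(n^{20})$ choices of data. Property (G2) fails with probability at most $n^2(3/4)^{n/5}$.

These estimates are uniform in the layer sizes. So, among all $N$ pairs (poset, layering), only $o(N)$ are not generic.

A generic layering is determined by its poset, because $V_1$ and $V_3$ are the sets of minimal and maximal elements. Hence $(1-o(1))N$ posets have a generic layering, while at most $N$ posets have any layering. The Kleitman–Rothschild theorem completes the proof. ∎

### 5.4. Generic posets are taut

**Proposition 6.** *A poset with a generic layering is taut.*

*Proof.* A *layered word* lists $V_1$, then $V_2$, then $V_3$, each in any order. Every layered word is a linear extension.

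Two letters are *neighbours* if they are consecutive in the increasing list of one layer. The neighbour relation forms three disjoint paths. A *pattern* is an orientation of these paths. The pattern of a layered word directs each pair of neighbours from the earlier letter to the later one. Every pattern is acyclic, and so is the pattern of some layered word.

In the *base pattern*, letters of odd parity are sources and letters of even parity are sinks. A pattern is *near* if it differs from the base pattern in at most four arrows. For a near pattern we have three facts.

- **(F1)** Every directed path has at most nine arrows. Indeed, of any two consecutive arrows in such a path, one differs from the base pattern.
- **(F2)** Every $T_j\cap V_i$ has at least 22 letters. This is (G1) with $G=\emptyset$.
- **(F3)** For $V,V',A,G,j$ as in (G1), the set $T_j\cap V'$ contains both a source and a sink with trace $A$ on $G$. Indeed, the changed arrows touch at most eight letters.

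These facts are preserved by reversal and by complementation (which renumbers the $T_j$). We may therefore use both symmetries in any argument that relies only on them.

**Step 1. Layered words with the same pattern lie in the same rigid component.**

The linear extensions of an acyclic orientation are connected by adjacent transpositions. So two layered words with the same pattern are connected by swaps of adjacent letters $p<q$ that lie in one layer and are not neighbours.

For such a swap, the layer contains a letter $d$ with $p<d<q$. The layer is an antichain occupying a factor of the word. Lemma 4(a), or its reversal, shows that the swap is rigid.

Let $C$ be the rigid component containing the words with the base pattern.

**Step 2. Every layered word with a near pattern lies in $C$.**

Let $\omega$ be a near pattern, and let $p<q$ be neighbours in a layer $V$. We find a word with pattern $\omega$ in which $p$ and $q$ are adjacent and their swap is rigid. That swap reverses just one arrow of $\omega$. The claim then follows from Step 1, by induction on the number of changed arrows.

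Choose a layer $V'$ consecutive with $V$. By reversal, assume that $V'$ follows $V$.

Let $G\subseteq V$ consist of $p$, $q$ and all letters reachable from them along arrows. It is a consecutive set in the increasing list of $V$, and $|G|\le20$ by (F1). By (F2), $G$ cannot meet both $T_1\cup T_2$ and $T_4\cup T_5$. By complementation, assume that

$$G\subseteq T_3\cup T_4\cup T_5,$$

where we continue to call the smaller of our two neighbours $p$.

No arrow leaves $G$. Since the underlying graph is a path, no arrow goes from $G\setminus\{p,q\}$ to $\{p,q\}$. So $V$ has an ordering consistent with $\omega$ that ends in $pq\beta$ or $qp\beta$, where $\beta$ lists $G\setminus\{p,q\}$.

By (F3), choose sources $e\in T_1\cap V'$ and $d\in T_2\cap V'$ whose traces on $G$ are $\{p\}$ and $\emptyset$, respectively. Order $V'$ consistently with $\omega$, beginning with $ed$.

We obtain a word with pattern $\omega$ that contains $p\,q\,\beta\,e\,d$ or $q\,p\,\beta\,e\,d$. Lemma 4(b), with $\gamma=\beta e$, shows that the edge between these two arrangements is rigid.

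**Step 3. The component $C$ witnesses tautness.**

Pairs from $V_1\times V_3$ are comparable and, by (G2), are not covering pairs. They impose no condition.

Take two letters in the same layer. If they are not neighbours, no directed path of the base pattern joins them, so words with the base pattern contain them in both orders. If they are neighbours, both orders occur in $C$ by Step 2.

Finally, take $a\in V_i$ and $b\in V_{i+1}$. Change at most four arrows of the base pattern to make $a$ a sink and $b$ a source. All layered words with this pattern lie in $C$, and some of them contain the factor $ab$. This handles the covering pairs.

If $a$ and $b$ are incomparable, we must choose such a word so that their swap is rigid. There are two cases.

- *One of $a,b$ lies in $T_1\cup T_2$ and the other in $T_4\cup T_5$.* Choose a source $d\in T_3\cap V_{i+1}$, and begin $V_{i+1}$ with $bd$. The swap $abd\leftrightarrow bad$ is a Knuth move, and so is rigid.

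- *Otherwise,* complementation lets us assume that $a,b\in T_3\cup T_4\cup T_5$. Reversal then lets us assume that the larger letter lies in the later layer, so that $a<b$. By (F3), choose sources $e\in T_1\cap V_{i+1}$ and $d\in T_2\cap V_{i+1}$ with $a<_Pe$. Begin $V_{i+1}$ with $bed$. The word contains the factor $a\,b\,e\,d$, and Lemma 4(b) applies.

Thus both orders of $a$ and $b$ occur in $C$. ∎

Lemma 5 and Proposition 6 show that $\mathcal T_n$ contains a fraction $1-o(1)$ of all posets on $[n]$. This completes the proof of Theorem C.

## 6. Proof of Theorem D

Let $R$ be the disjoint union of the two chains

$$5<_R2\qquad\text{and}\qquad 3<_R1<_R6<_R4 .$$

Obtain $P$ from $R$ by adding the relation $3<_P2$. Obtain $Q$ from $R$ by adding the relation $5<_Q4$.

In $P$, the element $3$ lies below four other elements. No element of $Q$ does. So $P$ and $Q$ are not isomorphic.

Put $x=523164$ and $x'=316452$. Among the fifteen shuffles of the two chains, only $x$ has $2$ before $3$, and only $x'$ has $4$ before $5$. Hence

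$$\mathcal L(P)=\mathcal L(R)\setminus\{x\},\qquad \mathcal L(Q)=\mathcal L(R)\setminus\{x'\}.$$

A shuffle is $\le_L$-minimal in $\mathcal L(R)$ exactly when none of its descents involves letters from different chains. The minimal shuffles are $x$, $x'$ and $315264$. In particular, the span $N$ of $\mathcal L(R)\setminus\{x,x'\}$ is a submodule of both $M_P$ and $M_Q$, with the same action.

Consider the vectors

$$z=523164-532164\in M_Q,\qquad z'=316452-316542\in M_P .$$

The operators act on them as follows.

- All four words have descents at positions $1,3,5$. So $\pi_{s_1}$, $\pi_{s_3}$ and $\pi_{s_5}$ fix $z$ and $z'$.
- The operator $\pi_{s_2}$ sends both words of $z$ to $532164$, so $\pi_{s_2}z=0$. The operator $\pi_{s_4}$ kills both words of $z$, because $1<_R6$.
- The operator $\pi_{s_4}$ sends both words of $z'$ to $316542$, so $\pi_{s_4}z'=0$. The operator $\pi_{s_2}$ kills both words of $z'$, because $1<_R6$.

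So $kz$ and $kz'$ are isomorphic one-dimensional modules, and

$$M_P=N\oplus kz'\ \cong\ N\oplus kz=M_Q .$$

Each of $\mathcal L(P)$ and $\mathcal L(Q)$ has exactly two minimal elements. Indeed, the only upper covers of $x$ and $x'$ in $\mathcal L(R)$ are $532164$ and $316542$. These also cover $352164$ and $315642$, respectively. So deleting $x$ or $x'$ creates no new minimal element.

For general $n$, form an ordinal sum of $\lfloor n/6\rfloor$ blocks, each a copy of $P$ or $Q$, followed by an increasing chain on the remaining letters. Shift the labels of the $j$-th block by $6(j-1)$.

The module of this poset is the outer tensor product of the modules of its pieces, with the generators at the junctions acting as zero. Its isomorphism class does not depend on the choices of blocks.

An isomorphism between two of these posets must preserve each block, because the first $j$ blocks form the unique order ideal of size $6j$. So the $2^{\lfloor n/6\rfloor}$ choices give pairwise non-isomorphic posets. ∎

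## References

- **[BB]** A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.
- **[BW]** A. Björner and M. Wachs, Permutation statistics and linear extensions of posets, *J. Combin. Theory Ser. A* 58 (1991), 85–114.
- **[BPS]** G. Brightwell, H. J. Prömel and A. Steger, The average number of linear extensions of a partial order, *J. Combin. Theory Ser. A* 73 (1996), 193–206.
- **[CNO]** S.-I. Choi, S.-Y. Nam and Y.-T. Oh, Equivalence classes of lower and upper descent weak Bruhat intervals, arXiv:2412.08413.
- **[DS]** C. Defant and D. Searles, 0-Hecke modules, domino tableaux, and type-B quasisymmetric functions, arXiv:2404.04961.
- **[DHT]** G. Duchamp, F. Hivert and J.-Y. Thibon, Noncommutative symmetric functions VI: Free quasi-symmetric functions and related algebras, arXiv:math/0105065.
- **[JKLO]** W.-S. Jung, Y.-H. Kim, S.-Y. Lee and Y.-T. Oh, Weak Bruhat interval modules of the 0-Hecke algebra, arXiv:2105.14169.
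- **[KLO1]** Y.-H. Kim, S.-Y. Lee and Y.-T. Oh, Regular Schur labeled skew shape posets and their 0-Hecke modules, arXiv:2310.20571.
- **[KLO2]** Y.-H. Kim, S.-Y. Lee and Y.-T. Oh, Relationship between generic Hecke algebra modules and 0-Hecke algebra modules, arXiv:2611.20790.
- **[KR]** D. J. Kleitman and B. L. Rothschild, Asymptotic enumeration of partial orders on a finite set, *Trans. Amer. Math. Soc.* 205 (1975), 205–220.
- **[LYY]** Y. Liao, H. Yang and H. Yu, Classification of weak Bruhat interval modules of 0-Hecke algebras, arXiv:2410.07990.
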